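\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prob}[theo]{Problem}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cycle structure and the powers of two\\ that divide numbers of Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_n=n!\,(n-1)!\,R_n$ be the number of Latin squares of order $n$.
In 1975 Alter asked for the highest power of $2$ dividing $R_n$. The
known lower bounds on its exponent are linear in $n$. We prove that
the exponent of $2$ in $L_n$ is at least $(n^2-1)/16$. This determines
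the exponent of $2$ in $R_n$ up to a factor $O(\log n)$, and shows
that it is $n^{2+o(1)}$. We obtain quadratic bounds of the same kind
for the one-factorizations of any regular graph, and for the Latin
squares that admit a prescribed autotopism. For every fixed prime $p$,
we also show that the numbers of even and odd Latin squares are
congruent modulo a power of $p$ whose exponent is quadratic in $n$.
\end{abstract}

\section{Introduction}\label{Sc:Intro}

Write $[n]=\{1,\ldots,n\}$. For $k\le n$, a \emph{Latin rectangle} is
a $k\times n$ array over $[n]$ in which no row or column repeats a
symbol. It is a \emph{Latin square} if $k=n$, and it is \emph{reduced}
if its first row is $1,\ldots,n$ and its first column is $1,\ldots,k$.
Let $L_{k,n}$ count all $k\times n$ Latin rectangles and let $R_{k,n}$
count the reduced ones, so that
\begin{equation}\label{Eq:LR}
L_{k,n}=\frac{n!\,(n-1)!}{(n-k)!}\,R_{k,n}.
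\end{equation}
We abbreviate $L_{n,n}$ to $L_n$ and $R_{n,n}$ to $R_n$.

For a prime $p$, let $\nu_p(x)$ be the exponent of $p$ in the integer
$x$, with $\nu_p(0)=\infty$, and put $\nu=\nu_2$. The computed values
of $R_n$, listed in \cite{MW}, contain strikingly high powers of $2$:
\[
\begin{array}{c|cccccccc}
n&4&5&6&7&8&9&10&11\\
\hline
\nu(R_n)&2&3&6&10&17&21&28&35
\end{array}
\]
The early values led Alter \cite{Alter} to ask
\begin{equation}\label{Eq:Q}\tag{Q}
\textit{What is the highest power of $2$ that divides $R_n$?}
\end{equation}
In this paper we answer \eqref{Eq:Q} up to a logarithmic factor in the
exponent. We do not obtain an exact formula.

\subsection{Overview}

In Section~\ref{Sc:Cycles} we write the number of proper edge
colourings of a multigraph as a signed sum, in which each term counts
colourings that are invariant under certain permutations. In
Section~\ref{Sc:Contours} we describe the invariant colourings by block
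diagrams and contours, and find two sources of factors of $2$ in each
term.

These are combined in Section~\ref{Sc:Main}. Theorem~\ref{Th:Graph}
applies to every multigraph, and Theorem~\ref{Th:Alter} deduces that
\[
\tfrac1{16}n^2-2n\le\nu(R_n)\le n^2\log_2 n .
\]
Section~\ref{Sc:Thin} gives a stronger bound for rectangles with few
rows. In Section~\ref{Sc:Autotopisms} we extend our bound to the number
of Latin squares with a prescribed autotopism, and in
Section~\ref{Sc:Parity} we treat the difference between the numbers of
even and odd Latin squares. We close with some open problems.

\subsection{Motivation and literature review}

Alter posed three questions: whether increasing powers of $2$ divide
$R_n$, question \eqref{Eq:Q}, and whether $3$ divides $R_n$ for all
$n\ge6$. McKay and Wanless \cite{MW} answered the first and third by
proving that $\lfloor n/2\rfloor!$ divides $R_n$. Stones and Wanless
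\cite{SW10} found related divisors of $R_{k,n}$; see also the survey
\cite{Sto10}. The best earlier asymptotic bound that we know of is due
to Browning, Stones and Wanless \cite{BSW}, who proved that
\[
\nu_p(R_n)\ge \frac{n}{p-1}-O(\log^2 n)
\]
for each fixed prime $p$. They let $S_n\times S_n\times S_n$ permute
rows, columns and symbols, and showed that all stabilizers are small.
Since $\nu((n!)^3)<3n$, their bound is essentially the limit of that
method. To our knowledge, it was not known whether $\nu(R_n)/n$ is
unbounded.

The number $F_n$ of one-factorizations of the labelled complete graph
$K_n$ behaves similarly. The values recorded in \cite{DGM,KO} give
$\nu(F_n)=5,9,16,25$ for $n=8,10,12,14$, whereas the action of $S_n$
can account for at most $\nu(n!)<n$ factors of $2$.

Our method resembles the one that Stones, Vojt\v{e}chovsk\'y and Wanless
\cite{SVW} used to study autotopisms. They observed that the number of
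Latin squares with a given autotopism depends only on its cycle
structure. They split the cells into orbits, summarized the symbols in
a \emph{block diagram}, and specified a square by a \emph{contour},
which has one entry in each orbit. We borrow these terms for permutations
that act inside a single row or column, chosen independently in
different rows and columns. The original contours of \cite{SVW} return
in Section~\ref{Sc:Autotopisms}.

The signed sum that we start from is M\"obius inversion in the
partition lattice \cite{Rota}. It was used to enumerate Latin
rectangles by Gessel \cite{Gessel} and Doyle \cite{Doyle}, among
others. The new step is to apply it to all but about $n/2$ of the $2n$
rows and columns, and to play the lengths of the cycles against the
number of interchangeable orbits.

\section{Cycle structure}\label{Sc:Cycles}

Our multigraphs are finite and have no loops, and parallel edges are
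distinguishable. Let $E(x)$ be the set of edges at a vertex $x$ of a
multigraph $G$, and let $\deg x=|E(x)|$. A \emph{colouring} is a map
from the edges of $G$ to $[q]$. It is \emph{proper} if it is injective
on every $E(x)$. Let $P(G,q)$ be the number of proper colourings. If we
regard rows and columns as vertices and cells as edges, then
\[
L_{k,n}=P(K_{k,n},n).
\]

For a partition $\pi$ of a finite set, define
\[
\mu(\pi)=\prod_{Y\in\pi}(-1)^{|Y|-1}(|Y|-1)!\,.
\]
This is the sum of the signs of the permutations whose cycles,
including fixed points, are supported on the parts of $\pi$.

\begin{lemm}\label{Lm:Sign}
Let $f$ be a function on a finite set $X$. The sum of $\mu(\pi)$, over
the partitions $\pi$ of $X$ such that $f$ is constant on every part, is
$1$ if $f$ is injective and $0$ otherwise.
\end{lemm}

\begin{proof}
A permutation $\sigma$ of $X$ satisfies $f\circ\sigma=f$ exactly when
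$f$ is constant on each of its cycles. Hence we are summing the signs
of the elements of the stabilizer of $f$. This group is trivial if $f$
is injective. Otherwise it contains a transposition, so exactly half of
its elements are odd.
\end{proof}

Fix a set $B$ of vertices of $G$, which we call \emph{terminals}. A
\emph{cycle system} $\Pi$ consists of a partition $\pi_x$ of $E(x)$ for
each vertex $x\notin B$. A \emph{cycle} of $\Pi$ is a pair $(x,Y)$ with
$Y\in\pi_x$, and its \emph{length} is $|Y|$. Put
$\mu(\Pi)=\prod_{x\notin B}\mu(\pi_x)$. Let $N(\Pi)$ be the number of
colourings that are constant on $Y$ for every cycle $(x,Y)$ and
injective on $E(v)$ for every terminal $v$.

\begin{lemm}\label{Lm:Expand}
We have $P(G,q)=\sum_\Pi\mu(\Pi)N(\Pi)$, where the sum is over all
cycle systems.
\end{lemm}

\begin{proof}
Consider the colourings that are injective on $E(v)$ for each $v\in B$.
For each $x\notin B$, use Lemma~\ref{Lm:Sign} to express the indicator
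of the event that such a colouring is also injective on $E(x)$.
Multiply these expressions, sum over the colourings, and exchange the
order of summation.
\end{proof}

We will show that, for a suitable $B$, every term of this sum is
divisible by a high power of $2$.

\section{Block diagrams and contours}\label{Sc:Contours}

Throughout this section $G$, $q$, $B$ and $\Pi$ are fixed.

\subsection{Block diagrams}

For each $x\notin B$, choose a permutation of $E(x)$ with cycle
partition $\pi_x$, and let it fix all other edges. By an \emph{orbit}
we mean an orbit on edges of the group that these permutations
generate. Thus two edges lie in the same orbit when they are linked by
a sequence of edges in which consecutive members share a cycle of
$\Pi$. The colourings counted by $N(\Pi)$ are constant on orbits.

If some orbit contains two edges at the same terminal, then $N(\Pi)=0$.
Otherwise we say that $\Pi$ is \emph{admissible}, and we assume this
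for the rest of the section. The \emph{support} of an orbit is the set
of terminals at which it has an edge. For $T\subseteq B$, let $m_T$ be
the number of orbits with support $T$. We call the list of numbers
$m_T$ the \emph{block diagram} of $\Pi$. Counting the pairs $(v,e)$
with $v\in B$ and $e\in E(v)$ gives
\begin{equation}\label{Eq:Block}
\sum_{T\subseteq B}|T|\,m_T=\sum_{v\in B}\deg v .
\end{equation}

\subsection{Contours}

A \emph{contour} assigns an element of $[q]$ to each orbit, in such a
way that distinct orbits with intersecting supports receive different
colours. The number of contours is $N(\Pi)$, which therefore depends
only on $q$ and the block diagram.

For example, let $G=K_{3,3}$ and let the terminals be rows $1$ and $2$.
Suppose that $\Pi$ has four cycles of length $2$: the cells
$(1,1),(3,1)$ in column $1$, the cells $(2,2),(3,2)$ in column $2$, the
cells $(1,3),(2,3)$ in column $3$, and the cells $(3,1),(3,2)$ in row
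$3$. Let all other cycles have length $1$. The orbits are
\[
\begin{array}{|ccc|}
\hline
O_1&O_3&O_2\\
O_4&O_1&O_2\\
\hline
O_1&O_1&O_5\\
\hline
\end{array}\ ,
\]
so $m_{\{1,2\}}=2$ and $m_{\{1\}}=m_{\{2\}}=m_\emptyset=1$. For $q=3$
there are $18$ contours. Although $O_1$ and $O_2$ have different
shapes, exchanging their colours always turns one contour into another.
This is our first source of divisors.

\begin{lemm}\label{Lm:Contour}
The number $N(\Pi)$ is divisible by $\prod_{T\ne\emptyset}m_T!$.
\end{lemm}

\begin{proof}
Consider the group of all permutations of the orbits that preserve
supports and fix each orbit with empty support. It has order
$\prod_{T\ne\emptyset}m_T!$ and it acts on the contours. Orbits with
the same nonempty support have distinct colours in every contour, so
all stabilizers are trivial.
\end{proof}

\subsection{Orbits with large support}

Lemma~\ref{Lm:Contour} gives nothing when all supports are different.
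However, there are few small supports, and an orbit can only acquire a
large support by passing through cycles of length at least $3$. These
cycles are our second source of divisors.

Define the \emph{weight} of an orbit $O$ to be
\[
w(O)=\sum\nu\big((|Y|-1)!\big),
\]
where the sum is over the cycles $(x,Y)$ with $Y\subseteq O$. Each
cycle lies in exactly one orbit, so
\begin{equation}\label{Eq:Weight}
\nu(\mu(\Pi))=\sum_O w(O).
\end{equation}

\begin{lemm}\label{Lm:Branch}
If the support of an orbit $O$ has size $h\ge3$, then $w(O)\ge h/4$.
\end{lemm}

\begin{proof}
Let $(x_1,Y_1),\ldots,(x_s,Y_s)$ be the cycles that lie in $O$. Form an
auxiliary multigraph whose nodes are these $s$ cycles and the $h$
terminals in the support of $O$, and whose edges are the elements of
$O$. If an edge $e$ has an end at a terminal, that end remains at the
terminal. If $e$ has an end at $x\notin B$, that end is attached to the
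unique cycle $(x,Y)$ with $e\in Y$.

The node $(x_i,Y_i)$ has degree $|Y_i|$, and each terminal has degree
$1$ because $\Pi$ is admissible. Hence $2|O|=h+\sum_i|Y_i|$. The
auxiliary multigraph is connected because $O$ is an orbit, so
$|O|\ge s+h-1$. Together these give
\[
\sum_{i=1}^s(|Y_i|-2)\ge h-2 .
\]
For every $y\ge1$ we have
$\nu((y-1)!)\ge\lfloor(y-1)/2\rfloor\ge(y-2)/2$. Therefore
$w(O)\ge(h-2)/2$, which is at least $h/4$ if $h\ge4$. If $h=3$, then
$w(O)$ is a positive integer, so $w(O)>3/4$.
\end{proof}

\begin{remark}\label{Rm:Two}
This is the step that singles out the prime $2$. An orbit can reach
arbitrarily many terminals using only cycles of length at most $3$.
Such cycles contribute factors $\pm1$ and $2$ to $\mu(\Pi)$, so they
yield no odd divisors.
\end{remark}

\section{Edge colourings and Latin squares}\label{Sc:Main}

\begin{theo}[Edge colourings]\label{Th:Graph}
Let $B$ be any set of $b$ vertices in a multigraph $G$. Then, for every
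$q\ge1$,
\[
\nu(P(G,q))\ge\frac14\Big(\sum_{v\in B}\deg v-b^2\Big).
\]
\end{theo}

\begin{proof}
By Lemma~\ref{Lm:Expand}, it is enough to prove the same bound for
$\mu(\Pi)N(\Pi)$ whenever $\Pi$ is admissible. By
Lemma~\ref{Lm:Contour}, \eqref{Eq:Weight} and Lemma~\ref{Lm:Branch},
\[
\nu\big(\mu(\Pi)N(\Pi)\big)\ge
\sum_{1\le|T|\le2}\nu(m_T!)+\sum_{|T|\ge3}\tfrac14|T|\,m_T .
\]
For every $m\ge0$ we have $\nu(m!)\ge\lfloor m/2\rfloor$, which is at
least $(m-1)/2$ and at least $(m-1)/4$. Thus
$\nu(m_T!)\ge\frac14|T|(m_T-1)$ when $|T|\in\{1,2\}$. There are $b$
subsets of $B$ of size $1$ and $\binom b2$ of size $2$, so
\[
\nu\big(\mu(\Pi)N(\Pi)\big)\ge
\frac14\Big(\sum_{T\subseteq B}|T|\,m_T-b-2\binom b2\Big).
\]
Since $b+2\binom b2=b^2$, the result follows from \eqref{Eq:Block}.
\end{proof}

\begin{corol}\label{Co:Regular}
If $G$ is a $k$-regular multigraph with at least $\lfloor k/2\rfloor$
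vertices, then $\nu(P(G,q))\ge(k^2-1)/16$ for every $q\ge1$.
\end{corol}

\begin{proof}
Apply Theorem~\ref{Th:Graph} with $b=\lfloor k/2\rfloor$, for which
$kb-b^2\ge(k^2-1)/4$.
\end{proof}

We can now give our answer to \eqref{Eq:Q}.

\begin{theo}[Latin squares]\label{Th:Alter}
For every $n\ge2$ we have $\nu(L_n)\ge(n^2-1)/16$ and
\[
\tfrac1{16}n^2-2n\le\nu(R_n)\le n^2\log_2n .
\]
In particular, $\nu(R_n)=n^{2+o(1)}$.
\end{theo}

\begin{proof}
The bound on $\nu(L_n)$ is Corollary~\ref{Co:Regular} for $G=K_{n,n}$.
Since $\nu(m!)\le m-1$ for $m\ge1$, we have
$\nu(n!\,(n-1)!)\le2n-3$, and the lower bound on $\nu(R_n)$ follows from
\eqref{Eq:LR}. The upper bound holds because $1\le R_n\le n^{n^2}$.
\end{proof}

The improvement on earlier work is asymptotic. For the orders tabulated
in Section~\ref{Sc:Intro}, the linear bounds are better. On the other
hand, Corollary~\ref{Co:Regular} requires no symmetry of $G$, so it
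also applies where group actions give little information.

\begin{corol}\label{Co:Factor}
\begin{enumerate}
\item[(i)] If $F$ is the number of one-factorizations of a $k$-regular
simple graph, where $k\ge1$, then $\nu(F)\ge(k-1)(k-15)/16$. In
particular, $\nu(F_n)\ge(n-2)(n-16)/16$ for even $n$.
\item[(ii)] If $C$ is the number of ways to complete a given
$k\times n$ Latin rectangle to a Latin square, then
$\nu(C)\ge((n-k)^2-1)/16$.
\end{enumerate}
\end{corol}

\begin{proof}
In (i) the graph $G$ has more than $k$ vertices and $P(G,k)=k!\,F$, so
$\nu(F)\ge(k^2-1)/16-(k-1)$. For (ii), join each column to the symbols
that it lacks. This gives an $(n-k)$-regular graph on $2n$ vertices,
whose proper colourings by the $n-k$ missing rows are the completions.
\end{proof}

\section{Latin rectangles with few rows}\label{Sc:Thin}

When $k$ is small compared with $n$, supports of sizes $3$ and $4$ must
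also be repeated many times. We then gain roughly one factor of $2$ for
every two cells.

\begin{theo}[Latin rectangles]\label{Th:Thin}
For $1\le k\le n$ we have
\[
\nu(L_{k,n})\ge\lceil k/2\rceil\,n-k^4\log_2(n+1).
\]
For fixed $k$, it follows that
$\nu(R_{k,n})\ge(\lceil k/2\rceil-1)n-O(\log n)$.
\end{theo}

\begin{proof}
Let $G=K_{k,n}$ and let the terminals be the $k$ rows. Every cycle
system $\Pi$ is admissible. Its orbits are just its cycles, each lying
in one column, and a cycle of length $h$ has a support of size $h$. In
particular, $m_T\le n$ for every $T$.

The weight of a cycle of length $h$ is at least
$\lfloor(h-1)/2\rfloor+\lfloor(h-1)/4\rfloor$. This is
$\lceil h/2\rceil-1$ if $h\le4$, and at least $\lceil h/2\rceil$ if
$h\ge5$. By Legendre's formula, $m_T-\nu(m_T!)$ is the number of ones
in the binary expansion of $m_T$, which is at most $\log_2(n+1)$. There
are at most $k^4$ sets $T$ with $1\le|T|\le4$. Applying
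Lemma~\ref{Lm:Contour} to these sets, and using \eqref{Eq:Weight}, we
obtain
\[
\nu\big(\mu(\Pi)N(\Pi)\big)\ge
\sum_{(x,Y)}\lceil|Y|/2\rceil-k^4\log_2(n+1).
\]
The cycles in any one column contribute at least $\lceil k/2\rceil$ to
the sum, so the first claim follows from Lemma~\ref{Lm:Expand}.

The second claim follows from \eqref{Eq:LR}. Indeed, $\nu(n!)<n$ and
$(n-1)!/(n-k)!=(k-1)!\binom{n-1}{k-1}$, while
$\nu\big(\binom{n-1}{k-1}\big)\le\log_2n$ by Kummer's theorem.
\end{proof}

For $k\le3$, growth of this kind is already visible in the classical
explicit formulae collected in \cite{Sto10}.

\section{Latin squares with a prescribed autotopism}\label{Sc:Autotopisms}

A triple $\theta=(\alpha,\beta,\gamma)$ of permutations of $[n]$ is an
\emph{autotopism} of a Latin square $L$ if
$L(\alpha(i),\beta(j))=\gamma(L(i,j))$ for all $i$ and $j$. As in
\cite{SVW}, let $\Delta(\theta)$ count the Latin squares that admit
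$\theta$. Stones \cite{StoPar} studied divisors of $\Delta(\theta)$ in
the case $\alpha=\beta=\gamma$. We will use two facts from
\cite[Lemmas 2.1 and 3.6]{SVW}.

\begin{lemm}\label{Lm:SVW}
\begin{enumerate}
\item[(i)] Reordering the three components of $\theta$ does not change
$\Delta(\theta)$.
\item[(ii)] Suppose that $L$ admits $\theta$, and that $i$, $j$ and
$L(i,j)$ lie in cycles of $\alpha$, $\beta$ and $\gamma$ of lengths
$a$, $a'$ and $c$, respectively. Then
$\lcm(a,a')=\lcm(a,c)=\lcm(a',c)$.
\end{enumerate}
\end{lemm}

In the next theorem, fixed points count as cycles. The case
$\alpha=\beta=\gamma=\mathrm{id}$ is the bound on $\nu(L_n)$ in
Theorem~\ref{Th:Alter}.

\begin{theo}[Prescribed autotopisms]\label{Th:Delta}
Choose a component of $\theta$ with the fewest cycles. Suppose that its
distinct cycle lengths are $c_1,\ldots,c_m$, and that it has
$\lambda_t$ cycles of length $c_t$. Then
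\[
\nu(\Delta(\theta))\ge\frac1{16}\sum_{t=1}^m(\lambda_t^2-1).
\]
\end{theo}

\begin{proof}
By Lemma~\ref{Lm:SVW}(i), we may assume that the chosen component is
$\gamma$. Select a \emph{leading symbol} in each cycle of $\gamma$, and
let $Z_t$ be the set of leading symbols of the $c_t$-cycles. For a
square $L$ that admits $\theta$, let $X_t$ be the set of cells that
contain a symbol of $Z_t$. We group the squares according to
$(X_1,\ldots,X_m)$. It suffices to prove the bound for the size of one
nonempty group, so fix such a group and a square $L_0$ in it.

Let $\psi$ be the permutation $(i,j)\mapsto(\alpha(i),\beta(j))$ of the
cells. The set $\psi^r(X_t)$ consists of the cells of $L_0$ that
contain a symbol of $\gamma^r(Z_t)$. Hence $\psi^{c_t}$ preserves
$X_t$, and the sets $\psi^r(X_t)$ with $1\le t\le m$ and $0\le r<c_t$
partition the cells. Also, $X_t$ has exactly $\lambda_t$ cells in each
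row and in each column.

Restricting a square in the group to $X_t$ gives a map $f_t:X_t\to Z_t$
that is constant on the orbits of $\psi^{c_t}$ and injective on each
row and column. Conversely, take any such maps $f_1,\ldots,f_m$, and
set
\[
L(\psi^r(e))=\gamma^r(f_t(e))\qquad\text{for }e\in X_t,\ 0\le r<c_t .
\]
This fills each cell once. The array admits $\theta$ because
$\gamma^{c_t}$ fixes $Z_t$ pointwise and $f_t$ is invariant under
$\psi^{c_t}$. If two cells in a row or column have the same symbol,
then they are $\psi^r(e)$ and $\psi^r(e')$ for the same $r$ and $t$.
Then $e$ and $e'$ share a row or column and $f_t(e)=f_t(e')$, so
$e=e'$. Thus $L$ is a Latin square in our group.

It remains to count the choices for $f_t$. Write $c=c_t$. Let $G_t$ be
the bipartite multigraph with one vertex for each cycle of $\alpha^c$,
one vertex for each cycle of $\beta^c$, and one edge for each orbit of
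$\psi^c$ on $X_t$. The edge containing the cell $(i,j)$ joins the cycle
containing $i$ to the cycle containing $j$. Apply
Lemma~\ref{Lm:SVW}(ii) to this cell of $L_0$, and let $\ell$ be the
common value of the three least common multiples. The orbit of $(i,j)$
under $\psi^c$, the cycle of $\alpha^c$ through $i$ and the cycle of
$\beta^c$ through $j$ all have length $\ell/c$. Hence the orbit has
exactly one cell in each row and each column of these cycles.

It follows that the $\lambda_t$ cells of $X_t$ in any row or column
correspond bijectively to the edges at the associated vertex of $G_t$.
So $G_t$ is $\lambda_t$-regular, and the maps $f_t$ are its proper
colourings by $Z_t$. Our group therefore has size
$\prod_tP(G_t,\lambda_t)$. Finally, $\alpha^c$ has at least as many
cycles as $\alpha$, and hence at least as many as $\gamma$. Thus $G_t$
has at least $\lambda_t$ vertices, and Corollary~\ref{Co:Regular}
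applies.
\end{proof}

\begin{corol}
If $\theta$ has order $d$, and $d$ has $\tau$ divisors, then
\[
\nu(\Delta(\theta))\ge\frac1{16}\Big(\frac{n^2}{d^2\tau}-\tau\Big).
\]
\end{corol}

\begin{proof}
Every cycle length divides $d$, so $m\le\tau$ and
$\sum_t\lambda_t\ge n/d$. The Cauchy--Schwarz inequality gives
$\sum_t\lambda_t^2\ge n^2/(d^2\tau)$.
\end{proof}

\section{Even and odd Latin squares}\label{Sc:Parity}

The \emph{sign} of a Latin square is the product of the signs of its
rows and columns, each read as a permutation of $[n]$. Let $D_n$ be the
sum of the signs of all Latin squares of order $n$. Alon and Tarsi
\cite{AT} conjectured that $D_n\ne0$ for even $n$. Drisko \cite{Drisko}
proved this for $n=p+1$, where $p$ is an odd prime, by showing that
$p^3$ does not divide $D_n$. Stones and Wanless \cite{SW12} showed that
this congruence method does not extend to several other families of
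orders.

For the signed count we can arrange that no orbit branches. The
obstacle in Remark~\ref{Rm:Two} then disappears, and we obtain a
quadratic bound for every prime. The sign-preserving exchange of
symbols in the proof is familiar from the study of inner products of
polytabloids \cite[Section 10]{James}.

\begin{theo}[Even and odd Latin squares]\label{Th:Sign}
For every prime $p$ and every $n\ge1$,
\[
\nu_p(D_n)>\frac{n^2}{4p(p-1)}-1 .
\]
\end{theo}

\begin{proof}
For $u\in[n]^n$, let $M_u$ be the $n\times n$ matrix with ones in the
positions $(s,u_s)$ and zeros elsewhere. Put
$\varepsilon(u)=\det M_u$. This is the sign of $u$ if $u$ is a
permutation, and is zero otherwise. Expanding
$\det(M_uM_{u'}^{\mathsf T})$ gives
\begin{equation}\label{Eq:Eps}
\varepsilon(u)\varepsilon(u')=\sum\sgn\sigma,
\end{equation}
where the sum is over those $\sigma\in S_n$ with $u_s=u'_{\sigma(s)}$
for all $s$.

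For an $n\times n$ array $A$ over $[n]$, let $\varepsilon_i(A)$ be the
product of the values of $\varepsilon$ on row $i$ and column $i$. Then
$D_n=\sum_A\prod_{i=1}^n\varepsilon_i(A)$. Fix $b$ with $0\le b\le n$,
and apply \eqref{Eq:Eps} to $\varepsilon_i(A)$ for each $i>b$. This
expresses $D_n$ as a sum over tuples $(\sigma_{b+1},\ldots,\sigma_n)$
of permutations. Up to sign, each term is
\[
N=\sum_A\prod_{i\le b}\varepsilon_i(A),
\]
where $A$ now runs over the arrays with $A(i,s)=A(\sigma_i(s),i)$ for
all $i>b$ and all $s$.

The map $(i,s)\mapsto(\sigma_i(s),i)$ is a bijection from the cells in
the last $n-b$ rows to the cells in the last $n-b$ columns. It splits
the cells into directed paths and cycles, where a path may be a single
cell. The arrays in the sum are those that are constant on each path
and cycle. A cell begins a path exactly when it lies in the first $b$
columns, and it ends a path exactly when it lies in the first $b$ rows.
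Thus there are $nb$ paths. For $i,j\le b$, let $m_{ij}$ be the number
of paths that begin in column $j$ and end in row $i$.

Exchange the symbols on two paths counted by the same $m_{ij}$. This
transposes two entries in row $i$ and two entries in column $j$, and
leaves the rest of the first $b$ rows and columns unchanged. It
therefore preserves $\prod_{i\le b}\varepsilon_i(A)$. If this product
is nonzero, then paths ending in the same row carry different symbols.
Hence these exchanges generate a group of order $\prod m_{ij}!$ that
acts freely on the nonzero summands of $N$ and preserves their values.
So $\prod m_{ij}!$ divides $N$. Since
$\nu_p(m!)\ge\lfloor m/p\rfloor\ge(m-p+1)/p$, we conclude that
\[
\nu_p(D_n)\ge\frac{nb-(p-1)b^2}{p}
=\frac{n^2}{4p(p-1)}-\frac{p-1}{p}\Big(b-\frac{n}{2(p-1)}\Big)^2 .
\]
Taking $b=\lfloor n/(2(p-1))\rfloor$ completes the proof.
\end{proof}

\section{Concluding remarks}

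The upper bound in Theorem~\ref{Th:Alter} uses nothing but the size of
$R_n$. We expect that the lower bound has the correct order of
magnitude, although there is no reason to think that the constant
$1/16$ is best possible.

\begin{conj}
We have $\nu(R_n)=O(n^2)$.
\end{conj}

In view of Remark~\ref{Rm:Two}, the odd primes may behave quite
differently from $2$.

\begin{prob}
Is there an odd prime $p$ for which $\nu_p(R_n)/n$ is unbounded?
\end{prob}

Finally, the computed values of $D_n$ (see \cite{SW12,Zappa}) give
$\nu(D_n)=1,6,15,28$ for $n=2,4,6,8$. This suggests the following
question. An affirmative answer would imply the Alon--Tarsi conjecture.

\begin{prob}
Is $\nu(D_n)=\binom n2$ for every even $n$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AT} N.~Alon and M.~Tarsi, Colorings and orientations of
graphs, \emph{Combinatorica} \textbf{12} (1992), 125--134.

\bibitem{Alter} R.~Alter, How many Latin squares are there?,
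\emph{Amer. Math. Monthly} \textbf{82} (1975), 632--634.

\bibitem{BSW} J.~Browning, D.\,S.~Stones and I.\,M.~Wanless, Bounds on
the number of autotopisms and subsquares of a Latin square,
\emph{Combinatorica} \textbf{33} (2013), 11--22.

\bibitem{DGM} J.\,H.~Dinitz, D.\,K.~Garnick and B.\,D.~McKay, There are
526,915,620 nonisomorphic one-factorizations of $K_{12}$,
\emph{J. Combin. Des.} \textbf{2} (1994), 273--285.

\bibitem{Doyle} P.\,G.~Doyle, The number of Latin rectangles,
arXiv:math/0703896.

\bibitem{Drisko} A.\,A.~Drisko, On the number of even and odd Latin
squares of order $p+1$, \emph{Adv. Math.} \textbf{128} (1997), 20--35.

\bibitem{Gessel} I.\,M.~Gessel, Counting Latin rectangles,
\emph{Bull. Amer. Math. Soc.} \textbf{16} (1987), 79--82.

\bibitem{James} G.\,D.~James, \emph{The Representation Theory of the
Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{KO} P.~Kaski and P.\,R.\,J.~\"Osterg{\aa}rd, There are
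1,132,835,421,602,062,347 nonisomorphic one-factorizations of $K_{14}$,
\emph{J. Combin. Des.} \textbf{17} (2009), 147--159.

\bibitem{MW} B.\,D.~McKay and I.\,M.~Wanless, On the number of Latin
squares, \emph{Ann. Comb.} \textbf{9} (2005), 335--344.

\bibitem{Rota} G.-C.~Rota, On the foundations of combinatorial theory
I. Theory of M\"obius functions, \emph{Z. Wahrsch. Verw. Gebiete}
\textbf{2} (1964), 340--368.

\bibitem{Sto10} D.\,S.~Stones, The many formulae for the number of
Latin rectangles, \emph{Electron. J. Combin.} \textbf{17} (2010), A1.

\bibitem{StoPar} D.\,S.~Stones, The parity of the number of
quasigroups, \emph{Discrete Math.} \textbf{310} (2010), 3033--3039.

\bibitem{SVW} D.\,S.~Stones, P.~Vojt\v{e}chovsk\'y and I.\,M.~Wanless,
Cycle structure of autotopisms of quasigroups and Latin squares,
\emph{J. Combin. Des.} \textbf{20} (2012), 227--263.

\bibitem{SW10} D.\,S.~Stones and I.\,M.~Wanless, Divisors of the number
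of Latin rectangles, \emph{J. Combin. Theory Ser. A} \textbf{117}
(2010), 204--215.

\bibitem{SW12} D.\,S.~Stones and I.\,M.~Wanless, How not to prove the
Alon--Tarsi conjecture, \emph{Nagoya Math. J.} \textbf{205} (2012),
1--24.

\bibitem{Zappa} P.~Zappa, The Cayley determinant of the determinant
tensor and the Alon--Tarsi conjecture, \emph{Adv. in Appl. Math.}
\textbf{19} (1997), 31--44.

\end{thebibliography}
\end{document}
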